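\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{esint}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Propagation of smallness by orthogonal projection]{Propagation of smallness in periodic homogenization by orthogonal projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B27, 35B60, 35J15.}
\keywords{Homogenization, Three-ball inequality, Propagation of smallness, Orthogonal projection}

\begin{abstract}
We give a short proof of the approximate three-ball inequality of Kenig and Zhu for elliptic equations with rapidly oscillating periodic coefficients. The solution is compared with its orthogonal projection onto the solutions of the homogenized equation, so that no boundary layer appears. The only input from homogenization is the classical identity for first order correctors, which we derive. The resulting inequality has the original exponent, is scale invariant, and carries no logarithm. It also corrects the dependence on the radii in the original statement.
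\end{abstract}

\maketitle

\section{Introduction}

A bounded solution of an elliptic equation that is small on one ball tends to be small on larger balls too. Estimates of this kind underlie stability results for the Cauchy problem \cite{ARRV} and bounds for nodal sets \cite{Lo}. Their basic form is the three-ball inequality
\begin{align}
\|u\|_{r_2}\leq C\|u\|_{r_1}^{\alpha}\|u\|_{R}^{1-\alpha},\qquad 0<r_1<r_2<R,
\label{standard}
\end{align}
in which $0<\alpha<1$ and $\|\cdot\|_r$ is a norm over the ball $\mathbb B_r$ of radius $r$ about the origin. For harmonic functions, (\ref{standard}) comes from the expansion in spherical harmonics, see \cite{KM}. For variable coefficients one uses the frequency function \cite{GL} or Carleman estimates. The constants then depend on the Lipschitz norm of the coefficients, and they degenerate when the coefficients oscillate rapidly.

Kenig and Zhu \cite{KZ} found that, for periodic oscillations, (\ref{standard}) survives with an error term. Their proof applies Lagrange interpolation to the Poisson kernel, after Guadie and Malinnikova \cite{GM}. It rests on the uniform Lipschitz estimates of Avellaneda and Lin \cite{AL} and on the expansion of Poisson kernels by Kenig, Lin and Shen \cite{KLS2}. Later, Armstrong, Kuusi and Smart \cite{AKS1} used correctors of all orders to obtain an exponentially small error when the radii are widely separated; see also \cite{AKS2}. Our aim is to prove the inequality of \cite{KZ} from textbook elliptic theory alone.

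We study weak solutions of
\begin{align}
\mathcal L_\epsilon u_\epsilon=-{\rm div}\big(A(x/\epsilon)\nabla u_\epsilon\big)=0,\qquad \epsilon>0,
\label{main}
\end{align}
in domains of $\mathbb R^d$, $d\geq 2$. The real symmetric matrix $A=(a_{ij})$ is subject to the same three conditions as in \cite{KZ}.

(i) Ellipticity: with a fixed $\lambda\in(0,1)$,
\begin{align}
\lambda|\xi|^2\leq\langle A(y)\xi,\xi\rangle\leq\lambda^{-1}|\xi|^2\qquad (y,\xi\in\mathbb R^d).
\label{ellip}
\end{align}

(ii) Periodicity: $A(y+z)=A(y)$ whenever $z\in\mathbb Z^d$.

(iii) H\"older continuity: $|A(x)-A(y)|\leq\tau|x-y|^\mu$, with fixed $\tau>0$ and $\mu\in(0,1)$.

Let $\widehat A$ be the homogenized matrix, recalled in Section 2, and let
$E_r=\{x:\langle\widehat A^{-1}x,x\rangle<r^2\}$.

\begin{theorem}\label{thm}
Let $0<r_1<r_2<\frac R4$, and let $u_\epsilon$ be a bounded solution of (\ref{main}) in $E_R$. Then
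\begin{align}
\sup_{E_{r_2}}|u_\epsilon|\leq C\Big\{\big(\sup_{E_{r_1}}|u_\epsilon|\big)^\alpha\big(\sup_{E_R}|u_\epsilon|\big)^{1-\alpha}+\Big(\frac\epsilon R\Big)^\alpha\sup_{E_R}|u_\epsilon|\Big\},
\label{result}
\end{align}
where $\alpha=\frac{\ln (R/(2r_2))}{\ln (R/r_1)}$ and $C$ depends only on $d,\lambda,\tau,\mu$.
\end{theorem}

Comparing ellipsoids with balls gives the following version.

\begin{corollary}\label{cor}
Let $0<R_1<R_2<\frac{\lambda R_3}4$, and let $u_\epsilon$ be a bounded solution of (\ref{main}) in $\mathbb B_{R_3}$. Then
\begin{align}
\sup_{\mathbb B_{R_2}}|u_\epsilon|\leq C\Big\{\big(\sup_{\mathbb B_{R_1}}|u_\epsilon|\big)^\beta\big(\sup_{\mathbb B_{R_3}}|u_\epsilon|\big)^{1-\beta}+\Big(\frac\epsilon{R_3}\Big)^\beta\sup_{\mathbb B_{R_3}}|u_\epsilon|\Big\},
\end{align}
where $\beta=\frac{\ln(\lambda R_3/(2R_2))}{\ln(R_3/R_1)}$ and $C$ depends only on $d,\lambda,\tau,\mu$.
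\end{corollary}

The relation between (\ref{result}) and the statement in \cite{KZ} needs some care.

\begin{remark}\label{rem1}
Write $\delta=\sup_{E_{r_1}}|u_\epsilon|$ and $M=\sup_{E_R}|u_\epsilon|$. Theorem 1 of \cite{KZ}, which we quote from the arXiv version, asserts for $0<r_1<r_2<\frac R4<1$ and the same $\alpha$ that
\begin{align}
\sup_{E_{r_2}}|u_\epsilon|\leq C\Big\{\frac{r_2}R\,\delta^\alpha M^{1-\alpha}+\frac{R^2}{r_1^2}\big[\epsilon\ln(\epsilon^{-1}+2)\big]^\alpha M\Big\}.
\label{printed}
\end{align}
In this range $1\leq \frac4{r_2}\cdot\frac{r_2}R$ and $R^{-\alpha}\leq\frac1{r_2}$. Hence (\ref{result}) implies (\ref{printed}) with the constant $4C/r_2$, uniformly in $\epsilon$, $r_1$ and $R$.

With a constant independent of all the radii, (\ref{printed}) is false, for two separate reasons. First, taking $u_\epsilon\equiv1$ and $\epsilon\to0$ gives $1\leq Cr_2/R$. Second, even when the ratios of the radii are fixed, the error has to be measured by $\epsilon/R$ rather than $\epsilon$; Section 3 ends with an example. Both defects come from small slips in \cite{KZ}. Rounding up the degree of interpolation produces the factor $r_2/r_1$, not $r_2/R$, and dilating $E_R$ to $E_1$ turns $\epsilon$ into $\epsilon/R$. With these two changes, (\ref{printed}) reads
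\begin{align*}
\sup_{E_{r_2}}|u_\epsilon|\leq C\Big\{\frac{r_2}{r_1}\,\delta^\alpha M^{1-\alpha}+\frac{R^2}{r_1^2}\Big[\frac\epsilon R\ln\Big(\frac R\epsilon+2\Big)\Big]^\alpha M\Big\}.
\end{align*}
Theorem \ref{thm} contains this inequality for all radii, and removes the factors $r_2/r_1$ and $R^2/r_1^2$ as well as the logarithm.
\end{remark}

\begin{remark}\label{rem2}
Condition (iii) serves only to bound the correctors. Theorem \ref{thm} and Corollary \ref{cor} remain true for measurable $A$ satisfying (i) and (ii), with $C=C(d,\lambda)$.
\end{remark}

We approximate $u_\epsilon$ by a solution $h$ of the homogenized equation and apply (\ref{standard}) to $h$. This strategy is not new. The closest earlier argument is that of Kenig, Zhu and Zhuge \cite[Section 2]{KZZ}, who deduce an $L^2$ three-ellipsoid inequality, with a small power of $\epsilon$ as error, from the convergence rates of \cite{KLS1}. There, and in \cite[Section 2]{LS2} and \cite[Theorem 2.2]{Zh}, $h$ solves a Dirichlet problem with the boundary values of $u_\epsilon$. This creates a boundary layer, and the usual energy argument gives the rate $\sqrt\epsilon$, whereas (\ref{result}) calls for the rate $\epsilon$. For Lipschitz coefficients, an interior approximation at the rate $\epsilon$ is stated in \cite[Remark 2.3]{Zh}, where the idea is credited to Lin and Shen \cite{LS1}.

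The simplification here lies in the choice of $h$. We take the solution of the homogenized equation that is nearest to $u_\epsilon$ in $L^2$. The distance is then computed by duality against \emph{compactly supported} functions, and the rate $\epsilon$ follows in a few lines. No Dirichlet problem, convergence theorem, uniform Lipschitz estimate or kernel expansion is needed, and there is no parameter to optimize. We have not seen this choice made in the present setting, but its ingredients are classical. The projection is Weyl's \cite{W}, and corrected test functions go back to Murat and Tartar \cite{MT}. Duality was used to obtain sharp $L^2$ rates for boundary value problems by Griso \cite{Gr} and Suslina \cite{Su}. The passage from $L^2$ to $L^\infty$ through the two-scale expansion is also standard, see \cite{S} and \cite[Section 2]{LS2}.

Section 2 derives the corrector identity and states the local estimate that we quote. Section 3 contains the proofs of Theorem \ref{thm}, Corollary \ref{cor} and the two remarks. Repeated indices are summed, and $C$ stands for various constants depending only on $d,\lambda,\tau,\mu$.

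\section{Preliminaries}

Everything in this section is classical, see \cite{JKO}, \cite{S}. Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. The correctors $\chi_k\in H^1(\mathbb T^d)$ are the mean zero solutions of
$\partial_i(a_{ik}+a_{ij}\partial_j\chi_k)=0$, and
\begin{align*}
\widehat a_{ik}=\int_{\mathbb T^d}(a_{ik}+a_{ij}\partial_j\chi_k)\,dy=\int_{\mathbb T^d}\langle A(e_k+\nabla\chi_k),e_i+\nabla\chi_i\rangle\,dy.
\end{align*}
Thus $\widehat A=(\widehat a_{ik})$ is symmetric. It satisfies (\ref{ellip}), because $\langle\widehat A\xi,\xi\rangle$ is the minimum of $\int_{\mathbb T^d}\langle A(\xi+\nabla v),\xi+\nabla v\rangle$ over $v\in H^1(\mathbb T^d)$. In particular,
\begin{align}
\mathbb B_{\sqrt\lambda\, r}\subset E_r\subset\mathbb B_{r/\sqrt\lambda}.
\label{balls}
\end{align}
We write $\mathcal L_0=-{\rm div}(\widehat A\nabla)$.

The periodic functions $b_{ik}=a_{ik}+a_{ij}\partial_j\chi_k-\widehat a_{ik}$ have mean zero and satisfy $\partial_ib_{ik}=0$. Solve $\Delta f_{ik}=b_{ik}$ on $\mathbb T^d$. Then $\partial_if_{ik}$ is harmonic on $\mathbb T^d$, hence constant. So the flux correctors $\phi_{jik}=\partial_jf_{ik}-\partial_if_{jk}$ satisfy
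\begin{align*}
\partial_j\phi_{jik}=b_{ik},\qquad\phi_{jik}=-\phi_{ijk}.
\end{align*}
By (iii) and the Schauder estimates, $\chi_k\in C^{1,\mu}$ and then $\nabla f_{ik}\in C^{1,\mu}$. Setting $F_{ijk}=a_{ij}\chi_k-\phi_{jik}$, we therefore have
\begin{align}
\|\chi\|_{L^\infty}+\|F\|_{L^\infty}\leq C.
\label{bounded}
\end{align}

Write $g^\epsilon(x)=g(x/\epsilon)$. For a smooth function $\varphi$, put
\begin{align*}
T_\epsilon\varphi=\varphi+\epsilon\chi_k^\epsilon\,\partial_k\varphi,\qquad (F^\epsilon\nabla^2\varphi)_i=F^\epsilon_{ijk}\,\partial_j\partial_k\varphi.
\end{align*}
The product rule gives
\begin{align*}
(A^\epsilon\nabla T_\epsilon\varphi)_i
&=\widehat a_{ik}\partial_k\varphi+b^\epsilon_{ik}\partial_k\varphi+\epsilon a^\epsilon_{ij}\chi_k^\epsilon\,\partial_j\partial_k\varphi\\
&=\widehat a_{ik}\partial_k\varphi+\epsilon\,\partial_j(\phi^\epsilon_{jik}\partial_k\varphi)+\epsilon(F^\epsilon\nabla^2\varphi)_i.
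\end{align*}
The middle term in the last line is divergence free, since $\phi_{jik}$ is skew in $j$ and $i$. Hence, in the weak sense,
\begin{align}
\mathcal L_\epsilon T_\epsilon\varphi=\mathcal L_0\varphi-\epsilon\,{\rm div}(F^\epsilon\nabla^2\varphi).
\label{identity}
\end{align}

We also need the De Giorgi--Moser local bound \cite[Theorem 8.17]{GT}. Suppose that $B(x)$ is any measurable symmetric matrix satisfying (\ref{ellip}), and that $w\in H^1(E_{1/2})$ solves $-{\rm div}(B\nabla w)={\rm div}\,G$ in $E_{1/2}$. Then
\begin{align}
\|w\|_{L^\infty(E_{1/4})}\leq C(d,\lambda)\big(\|w\|_{L^2(E_{1/2})}+\|G\|_{L^\infty(E_{1/2})}\big).
\label{moser}
\end{align}
Periodicity plays no role in this estimate.

\section{Approximate three-ball inequality}

We begin with the familiar case of constant coefficients, compare \cite{KM}. Let $h\in L^2(E_{3/4})$ solve $\mathcal L_0h=0$. The substitution $x=\widehat A^{1/2}z$ turns $E_r$ into $\mathbb B_r$ and $h$ into a harmonic function. Homogeneous harmonic polynomials of different degrees are orthogonal on every $\mathbb B_r$, so expanding $h$ in them gives
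\begin{align*}
H(r):=\fint_{E_r}h^2\,dx=\sum_{k\geq0}c_kr^{2k},\qquad c_k\geq0,\quad 0<r\leq\tfrac34.
\end{align*}
Let $0<r_1<r_2<\frac14$, and define $\alpha\in(0,1)$ by $r_1^\alpha=2r_2$. This is the exponent of Theorem \ref{thm} for $R=1$. Since $\frac32r_2=(\frac34r_1)^\alpha(\frac34)^{1-\alpha}$, H\"older's inequality for the series yields $H(\frac32r_2)\leq H(\frac34r_1)^\alpha H(\frac34)^{1-\alpha}$. The mean value property on balls of radius $r_2/2$ yields $h^2\leq3^dH(\frac32r_2)$ in $E_{r_2}$. Therefore
\begin{align}
\sup_{E_{r_2}}|h|\leq3^{d/2}\big(\sup_{E_{r_1}}|h|\big)^\alpha\Big(\fint_{E_{3/4}}h^2\,dx\Big)^{\frac{1-\alpha}2}.
\label{harmonic}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm}]
The function $u_\epsilon(Rx)$ solves (\ref{main}) in $E_1$ with $\epsilon/R$ in place of $\epsilon$. So we may assume that $R=1$ and $\sup_{E_1}|u_\epsilon|=1$. We may also assume $\epsilon\leq1$, since otherwise (\ref{result}) is trivial. Let $D=E_{3/4}$ and let $\|\cdot\|$ be the norm of $L^2(D)$. Caccioppoli's inequality gives $\|\nabla u_\epsilon\|\leq C$.

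\medskip
\noindent\textbf{Step 1}: \emph{Projection.}
For $\varphi\in C_0^\infty(D)$, the function $T_\epsilon\varphi$ belongs to $H^1$ and has compact support in $D$. We use it as a test function in (\ref{main}). By the symmetry of $A$ and (\ref{identity}),
\begin{align*}
0=\int_DA^\epsilon\nabla T_\epsilon\varphi\cdot\nabla u_\epsilon\,dx=\int_Du_\epsilon\,\mathcal L_0\varphi\,dx+\epsilon\int_D(F^\epsilon\nabla^2\varphi)\cdot\nabla u_\epsilon\,dx.
\end{align*}
Plancherel's theorem gives $\lambda\|\nabla^2\varphi\|\leq\|\mathcal L_0\varphi\|$. With (\ref{bounded}), we obtain
\begin{align}
\Big|\int_Du_\epsilon\, g\,dx\Big|\leq C\epsilon\|g\|
\label{dual}
\end{align}
for $g=\mathcal L_0\varphi$, and hence for every $g$ in the $L^2(D)$ closure $V$ of $\mathcal L_0\big(C_0^\infty(D)\big)$.

Decompose $u_\epsilon=h+g$ with $h\perp V$ and $g\in V$. The condition $h\perp V$ says that $\mathcal L_0h=0$ in the sense of distributions, so $h$ is a smooth solution in $D$ by Weyl's lemma. Moreover $\|g\|^2=\int_Du_\epsilon g\leq C\epsilon\|g\|$ by (\ref{dual}). Thus
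\begin{align}
\|u_\epsilon-h\|\leq C\epsilon,\qquad\fint_Dh^2\,dx\leq\fint_Du_\epsilon^2\,dx\leq1.
\label{L2}
\end{align}

\medskip
\noindent\textbf{Step 2}: \emph{Uniform approximation.}
Interior estimates for harmonic functions give $|\nabla h|+|\nabla^2h|\leq C$ in $E_{1/2}$. In particular, $|T_\epsilon h-h|\leq C\epsilon$ there. Let $w=u_\epsilon-T_\epsilon h$. By (\ref{L2}), and by (\ref{identity}) with $\varphi=h$,
\begin{align*}
\|w\|_{L^2(E_{1/2})}\leq C\epsilon,\qquad\mathcal L_\epsilon w={\rm div}(\epsilon F^\epsilon\nabla^2h)\quad\mbox{in }E_{1/2}.
\end{align*}
Now (\ref{moser}) and (\ref{bounded}) show that $|w|\leq C\epsilon$ in $E_{1/4}$, and so
\begin{align}
\sup_{E_{1/4}}|u_\epsilon-h|\leq C\epsilon.
\label{uniform}
\end{align}

\medskip
\noindent\textbf{Step 3}: \emph{Conclusion.}
Both $E_{r_1}$ and $E_{r_2}$ lie in $E_{1/4}$. Combining (\ref{harmonic}), (\ref{L2}) and (\ref{uniform}), we get
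\begin{align*}
\sup_{E_{r_2}}|u_\epsilon|\leq3^{d/2}\big(\sup_{E_{r_1}}|u_\epsilon|+C\epsilon\big)^\alpha+C\epsilon\leq C\Big\{\big(\sup_{E_{r_1}}|u_\epsilon|\big)^\alpha+\epsilon^\alpha\Big\},
\end{align*}
because $0<\alpha<1$ and $\epsilon\leq1$. This is (\ref{result}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $r_1=\sqrt\lambda R_1$, $r_2=R_2/\sqrt\lambda$ and $R=\sqrt\lambda R_3$. Then $r_1<r_2<\frac R4$ and $\alpha=\beta$. By (\ref{balls}) we have $E_{r_1}\subset\mathbb B_{R_1}$, $\mathbb B_{R_2}\subset E_{r_2}$ and $E_R\subset\mathbb B_{R_3}$, so Theorem \ref{thm} gives the claim.
\end{proof}

It remains to justify the remarks. Neither is used in the proofs above.

\begin{proof}[Proof of Remark \ref{rem2}]
The derivation of (\ref{identity}) needs only $\chi,\phi\in H^1(\mathbb T^d)$, so it suffices to verify (\ref{bounded}) for measurable $A$. This is known, see \cite[Remark 2.1]{KLS2}, and we recall the reason. By the De Giorgi--Nash theorem, the solution $y_k+\chi_k(y)$ of $\mathcal L_1v=0$ is H\"older continuous with some exponent $\gamma=\gamma(d,\lambda)\in(0,1)$, and $\chi$ is bounded. Caccioppoli's inequality then gives $\int_{|z-y|<r}|b(z)|\,dz\leq Cr^{d-1+\gamma}$ for all $y$ and all $r\leq1$. The gradient of the Green function of $\Delta$ on $\mathbb T^d$ is $O(|z|^{1-d})$. Summing over dyadic annuli, we find $|\nabla f|\leq C\sum_{j\geq0}2^{-j\gamma}$. All these constants depend only on $d$ and $\lambda$.
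\end{proof}

\begin{proof}[The example for Remark \ref{rem1}]
Choose a smooth $1$-periodic function $a\geq1$ with $a=1$ on $[-\frac14,\frac14]$ and $\int_0^1a=(12\pi)^2$. Let $A(y)={\rm diag}(a(y_2),1,\dots,1)$. Then $\chi=0$ and $\widehat A={\rm diag}((12\pi)^2,1,\dots,1)$, so $|y_1|<12\pi r$ and $|y_2|<r$ in $E_r$.

For $n\geq1$, write $\sin^{2n}\zeta=\sum_{k=0}^{2n}p_k\cos k\zeta$ with real $p_k$. Let $g_k$ solve $g_k''=k^2ag_k$ with $g_k(0)=1$ and $g_k'(0)=0$. The function
\begin{align*}
U(y)=\sum_{k=0}^{2n}p_k\cos(ky_1)\,g_k(y_2)
\end{align*}
solves $\mathcal L_1U=0$ in $\mathbb R^d$. For $|y_2|\leq\frac14$ we have $g_k(y_2)=\cosh ky_2$, and hence $U={\rm Re}\,\sin^{2n}(y_1+iy_2)$. Since $|\sin(y_1+iy_2)|^2=\sin^2y_1+\sinh^2y_2$, it follows that
\begin{align*}
\sup_{E_{1/72}}|U|\leq3^{-n},\qquad\sup_{E_{1/24}}|U|\geq U(\tfrac\pi2e_1)=1,\qquad\sup_{E_{1/4}}|U|\leq(1.1)^n.
\end{align*}
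Take $u_\epsilon(x)=U(x/\epsilon)$ and $(r_1,r_2,R)=(\frac\epsilon{72},\frac\epsilon{24},\frac\epsilon4)$, for which $\alpha=\frac{\ln3}{\ln18}>\frac13$. If (\ref{printed}) held with a constant independent of the radii, then letting $\epsilon\to0$ would give $1\leq C\,(1.1\cdot3^{-1/3})^n$. This fails for large $n$.
\end{proof}

\end{document}
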